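\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\bO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bPsi}{\boldsymbol\Psi}
\DeclareMathOperator{\re}{Re}

\title{Large gap asymptotics for the Meijer $G$ and Wright's generalized Bessel kernels by comparison with Kummer's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the large gap asymptotics of Claeys, Girotti and Stivigny for the Fredholm determinants at the hard edge of product random matrices and Muttalib--Borodin ensembles. We express the logarithmic derivative of the determinant through a Mellin transform, and we compare this transform with explicit solutions of Kummer's equation. No steepest descent analysis is needed, and the coefficient of the logarithmic term is obtained at the same time.
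\end{abstract}

\section{Introduction}

In many ensembles of positive-definite random matrices, the limit law of the smallest eigenvalue is a Fredholm determinant, and its tail is the behaviour of this determinant on a long interval. For the Laguerre ensemble one finds the Bessel kernel determinant \cite{TW}, whose tail was established in \cite{Ehrhardt,DKV}.

\medskip

For products of random matrices and for Muttalib--Borodin ensembles, the Bessel kernel gives way to kernels made of Meijer $G$-functions \cite{KZ,KKS} or Wright's generalized Bessel functions \cite{Borodin}. Their large gap asymptotics were found by Claeys, Girotti and Stivigny \cite[Theorem 1.2]{CGS}. Building on the same Riemann--Hilbert (RH) analysis, Charlier, Lenells and Mauersberger \cite{CLM1,CLM2} evaluated the logarithmic and the constant term. We reprove the theorem of \cite{CGS} by a more elementary method.

\paragraph{The kernels.}
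Let $r>q\geq0$ be integers, and let $\theta>0$, $\alpha>-1$ and $\nu_j,\mu_k>-\frac12$. Set
\begin{equation}\label{F}
F=\frac{N_+}{N_-},\qquad N_+(z)=\Gamma\Big(z+\frac\alpha2\Big),\qquad
N_-(z)=\frac{\prod_{j=1}^r\Gamma\big(\frac{1+\nu_j-z}{\theta}\big)}{\prod_{k=1}^q\Gamma\big(\frac{1+\mu_k-z}{\theta}\big)},
\end{equation}
and
\begin{equation}\label{K}
\K(x,x')=\int_\gamma\frac{\dd u}{2\pi i}\int_{\tilde\gamma}\frac{\dd v}{2\pi i}\,\frac{F(u)}{F(v)}\,\frac{x^{-u}x'^{\,v-1}}{v-u},\qquad
D(s)=\det\Big(1-\K\big|_{[0,s]}\Big).
\end{equation}
The upward contours $\gamma$ and $\tilde\gamma$ lie on the left and on the right of the line $\re z=\frac12$. They cross the real axis close to $\frac12$, and they go to infinity along rays which are neither horizontal nor vertical. The kernels $\K^{(1)},\K^{(2)},\K^{(3)}$ of \cite{CGS} are the following special cases:
\begin{enumerate}
\item[(1)] $\alpha=0$, $\theta=1$, $q=0$, for products of Ginibre matrices;
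\item[(2)] $\alpha=0$, $\theta=1$, for products of truncated unitary matrices;
\item[(3)] $r=1$, $q=0$, $\nu_1=\frac\alpha2$, for Muttalib--Borodin ensembles.
\end{enumerate}

\paragraph{Fredholm determinants and Kummer's equation.}
In \cite{CGS}, the determinant is related to a $2\times2$ RH problem by means of \cite{IIKS,BC}, and this problem is treated by the Deift/Zhou method \cite{DZ}. That requires a $g$-function, sign estimates on the deformed contours, a global parametrix, two Airy parametrices, and the evaluation of several contour integrals.

We replace these steps by one observation. Kummer's equation, with parameters depending linearly on $z$, has connection coefficients whose ratio can be made equal to $s^{-z}F(z)$ up to a constant and a factor $1+\bO(1/z)$. Its solutions are exact, so they need no correction at the turning points. We have to estimate them only in a fixed disk and near the real $z$-axis, where they do not oscillate. The two leading terms of $\ln D(s)$ then come from the power series of Kummer's function, and the logarithmic term comes from Stirling's formula.

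Several ingredients have a history. The use of inverse scattering and of a solvable reference potential for large gap asymptotics goes back to Dyson \cite{Dyson}. Burnol \cite{Burnol} solved the scattering problem for $\Gamma(1-z)/\Gamma(z)$ explicitly, and our model equation is a variant of the Morse potential studied by Lagarias \cite{Lagarias}. Section \ref{sec2} is a standard computation for products of Hankel operators, cf.\ \cite{Bothner}, and Lemma \ref{riccati} is a Liouville--Green estimate. Dividing by an approximate solution is also the last step in \cite{DZ}; we estimate the quotient by an area integral, as McLaughlin and Miller do in \cite{MM}.

\paragraph{Statement of results.}
We write $F_s(z)=s^{-z}F(z)$. The first result is a scalar form of \cite[Theorem 1.1]{CGS}: between $\gamma$ and $\tilde\gamma$, the pair $(-B,A)$ below is the second row of the RH solution used there.

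\begin{theorem}[\bf Differential identity]\label{thm1}
The function $D$ is entire in $\ln s$ and not identically zero. If $s>0$ and $D(s)\neq0$, there are meromorphic functions $A,B$ on $\C$ with the following properties.
\begin{enumerate}
\item[(a)] The poles of $A$ lie in $(-\infty,\frac12)$ and those of $B$ in $(\frac12,\infty)$. The functions $A/N_+$ and $N_-A+s^{-z}N_+B$ are entire.
\item[(b)] For every $\epsilon>0$, as $z\to\infty$,
\begin{align*}
&A(z)=1-\frac{sD'(s)}{D(s)}\,\frac1z+\bO(z^{-2}),&&|\arg z|\leq\pi-\epsilon,\\
&B(z)=\bO(z^{-1}),&&|\arg(-z)|\leq\pi-\epsilon.
\end{align*}
\item[(c)] As $z\to\infty$, the function $\tilde A=A+F_sB$ is bounded for $|\arg(-z)|\leq\frac\pi4$, and the function $\tilde B=B+A/F_s$ is bounded for $|\arg z|\leq\frac\pi4$.
\end{enumerate}
\end{theorem}

To state the main result, we put
\begin{equation}\label{par}
d=\frac{r-q}{\theta},\qquad\rho=\frac1{1+d},\qquad\kappa=1-\rho=d\rho,\qquad\lambda=(1+d)^2\Big(\frac\theta d\Big)^{\kappa},
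\end{equation}
and, with $\hat\nu_j=\nu_j+\frac{1+\alpha-\theta}2$ and $\hat\mu_k=\mu_k+\frac{1+\alpha-\theta}2$,
\[
\sigma_n=\frac1\theta\Big(\sum_{j=1}^r\hat\nu_j^{\,n}-\sum_{k=1}^q\hat\mu_k^{\,n}\Big),\qquad n=1,2.
\]

\begin{theorem}[\bf Large gap asymptotics]\label{thm2}
There is a constant $C\neq0$ such that
\begin{equation}\label{main}
D(s)=C\exp\big(-as^{2\rho}+bs^\rho+c\ln s\big)\big(1+\bO(s^{-\rho}\ln s)\big),\qquad s\to+\infty,
\end{equation}
where
\begin{equation}\label{abc}
a=\frac{\kappa\rho\lambda^2}{4},\qquad b=\rho\lambda\sigma_1,\qquad c=\rho\Big(\frac{d(1+\theta^2)-2}{24}-\frac{\sigma_2}2\Big).
\end{equation}
In cases (1) and (2), where $d=r-q$, this means that
\begin{align*}
&\rho=\frac1{d+1},\qquad a=\frac{d^{\frac{1-d}{1+d}}(d+1)^2}{4},\qquad b=(d+1)\,d^{-\frac d{d+1}}\Big(\sum_j\nu_j-\sum_k\mu_k\Big),\\
&c=\frac{d-1}{12(d+1)}-\frac{\sum_j\nu_j^2-\sum_k\mu_k^2}{2(d+1)},
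\end{align*}
and in case (3) that
\begin{align*}
&\rho=\frac\theta{\theta+1},\qquad a=\frac{\theta^{\frac{1-3\theta}{1+\theta}}(1+\theta)^2}{4},\qquad b=\frac{\theta+1}2\,\theta^{-\frac{2\theta}{\theta+1}}(1+2\alpha-\theta),\\
&c=-\frac{6\alpha^2-6\alpha(\theta-1)+(\theta-1)^2}{12(1+\theta)}.
\end{align*}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{CGS}, which has the error term $o(1)$ and leaves $c$ and $C$ unspecified. Our values of $c$ agree with those found in \cite{CLM1}. We do not evaluate $C$, and our error bound is larger by a factor $\ln s$ than the one given by the RH analysis.
\end{remark}

\paragraph{Outline.}
Theorem \ref{thm1} is proved in Section \ref{sec2}. In Section \ref{sec3} we compare $A$ and $B$ with solutions of Kummer's equation, and in Section \ref{sec4} we deduce Theorem \ref{thm2}. The only facts about special functions which we take from the literature are the classical formulas \eqref{conn}, \eqref{largey} and \eqref{stirling}.

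\section{Differential identity in terms of Mellin transforms}\label{sec2}

\subsection{Factorization of the kernel}

Fix $\delta>0$ such that $N_+$ has no zeros or poles for $\re z>\frac12-2\delta$, and $N_-$ has none for $\re z<\frac12+2\delta$. By Stirling's formula, $\ln|F(z)|=(1+d)\re z\,\ln|z|+\bO(z)$ as $z\to\infty$ in sectors away from the real axis. We may therefore take for $\gamma$ the two rays leaving $\frac12-\delta$ at angles $\pm\vartheta$, with any $\vartheta\in(\frac\pi2,\pi)$, and for $\tilde\gamma$ their mirror image in the line $\re z=\frac12$. Then $F$ on $\gamma$ and $1/F$ on $\tilde\gamma$ decay faster than any exponential. The functions
\[
\phi(x)=\int_\gamma F_s(u)x^{-u}\frac{\dd u}{2\pi i},\qquad\tilde\phi(x)=\int_{\tilde\gamma}\frac{x^{v-1}}{F_s(v)}\frac{\dd v}{2\pi i}
\]
are $\bO(x^{\delta-1/2})$ on $(0,1]$. Hence the operators $H,\tilde H$ on $L^2(0,1)$ with kernels $\phi(x\xi)$, $\tilde\phi(x\xi)$ are Hilbert--Schmidt. They are entire in $\ln s$, and $\|H\|_2\|\tilde H\|_2=\bO(s^{2\delta})$ as $s\to0$. From \eqref{K} and $\frac1{v-u}=\int_0^1\xi^{v-u-1}\dd\xi$ we obtain
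\begin{equation}\label{rankone}
s\K(sx,sx')=\int_0^1\phi(x\xi)\tilde\phi(x'\xi)\,\dd\xi,\qquad s\partial_s\big[s\K(sx,sx')\big]=\phi(x)\tilde\phi(x').
\end{equation}
Thus $D(s)=\det(1-\tilde HH)$ is entire in $\ln s$, and it tends to $1$ as $s\to0$.

Suppose that $D(s)\neq0$. Let $f=(1-\tilde HH)^{-1}\tilde\phi$ and $\tilde f=Hf$, so that $f=\tilde\phi+\tilde H\tilde f$. Since the derivative in \eqref{rankone} has rank one,
\begin{equation}\label{logder}
\frac{sD'(s)}{D(s)}=-\int_0^1\phi(x)f(x)\,\dd x=-\tilde f(1).
\end{equation}

\subsection{The functions $A$ and $B$}

For $\re z>\frac12$ and $\re z<\frac12$ respectively, define
\[
A(z)=1+\int_0^1\tilde f(x)x^{z-1}\dd x,\qquad B(z)=-\int_0^1f(x)x^{-z}\dd x.
\]
These functions are bounded on $\tilde\gamma$ and on $\gamma$ respectively. By Fubini's theorem, the equations $\tilde f=Hf$ and $f=\tilde\phi+\tilde H\tilde f$ read
\begin{equation}\label{ff}
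\tilde f(x)=-\int_\gamma F_s(u)B(u)x^{-u}\frac{\dd u}{2\pi i},\qquad f(x)=\int_{\tilde\gamma}\frac{A(v)}{F_s(v)}x^{v-1}\frac{\dd v}{2\pi i}.
\end{equation}
Substituting this into the definitions, we get
\begin{equation}\label{cauchy}
A(z)=1+\int_\gamma\frac{F_s(u)B(u)}{u-z}\frac{\dd u}{2\pi i},\qquad B(z)=-\int_{\tilde\gamma}\frac{A(v)}{F_s(v)(v-z)}\frac{\dd v}{2\pi i}.
\end{equation}
This continues $A$ to the whole region on the right of $\gamma$, and $B$ to the region on the left of $\tilde\gamma$. By the Plemelj formula, both functions continue meromorphically to $\C$. On the left of $\gamma$, the first right-hand side in \eqref{cauchy} equals $\tilde A=A+F_sB$, and on the right of $\tilde\gamma$ the second one equals $\tilde B=B+A/F_s$. This locates the poles of $A$ and $B$.

The function $N_-A+s^{-z}N_+B=N_-\tilde A=s^{-z}N_+\tilde B$ is entire: use the first expression on and between the contours, the second on their left, and the third on their right. The function $A/N_+=\tilde A/N_+-s^{-z}B/N_-$ is entire for the same reason, since $1/N_+$ is entire. This proves (a).

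To prove (b), take $\vartheta=\pi-\frac\epsilon2$ with $\epsilon$ small, insert $\frac1{u-z}=-\frac1z+\frac u{z(u-z)}$ in \eqref{cauchy}, and use \eqref{ff} and \eqref{logder}. Part (c) follows from \eqref{cauchy} with $\vartheta=\frac{2\pi}3$. Theorem \ref{thm1} is proved.

\section{Asymptotic analysis of $A$ and $B$}\label{sec3}

We use the constants
\[
\tau=\kappa-\rho\in(-1,1),\qquad m=-\rho\sigma_1,\qquad t=\rho-m=\rho(1+\sigma_1),
\]
and we replace $s$ and $z$ by the variables $y$ and $\zeta$ given by
\[
y=\lambda s^\rho,\qquad z=\tfrac{1-\alpha}2+t+\rho\zeta.
\]
The reason for these choices will appear in Section \ref{sec:match}.

\subsection{The Kummer model}

Kummer's equation $yf''+(\omega-y)f'=\beta f$ has the solutions $M(\beta,\omega,y)=\sum_n\frac{(\beta)_n}{(\omega)_n}\frac{y^n}{n!}$, $y^{1-\omega}M(\beta-\omega+1,2-\omega,y)$ and
\begin{equation}\label{conn}
U(\beta,\omega,y)=\frac{\Gamma(1-\omega)}{\Gamma(\beta-\omega+1)}M(\beta,\omega,y)+\frac{\Gamma(\omega-1)}{\Gamma(\beta)}y^{1-\omega}M(\beta-\omega+1,2-\omega,y).
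\end{equation}
The function $U$ is entire in $\beta$ and $\omega$. As $y\to+\infty$,
\begin{equation}\label{largey}
\frac{U'}{U}=-\frac\beta y+\bO(y^{-2}),\qquad\frac{M'}{M}=1+\bO(y^{-1}),
\end{equation}
uniformly for $\beta,\omega$ in compact sets, which in the case of $M$ must avoid $0,-1,-2,\ldots$ See \cite[Sections 13.2, 13.3(ii) and 13.7]{NIST} for these facts.

We take $\omega=1+\zeta$ and $\beta=\kappa(1+\zeta)+m$, and define
\[
u_+=e^{-\kappa y}M(\beta,1+\zeta,y),\quad u_-=\frac{y^{-\zeta}}{\zeta}e^{-\kappa y}M(\beta-\zeta,1-\zeta,y),\quad\Psi=e^{-\kappa y}U(\beta,1+\zeta,y).
\]
These three functions solve
\begin{equation}\label{ode}
yu''+(1+\zeta+\tau y)u'=(\kappa\rho y+m)u,
\end{equation}
and \eqref{conn} becomes
\begin{equation}\label{Psi}
\Psi=\Gamma_-^0u_++\Gamma_+^0u_-,\qquad\Gamma^0_+=\frac{\Gamma(1+\zeta)}{\Gamma(\beta)},\qquad\Gamma^0_-=\frac{\Gamma(-\zeta)}{\Gamma(\beta-\zeta)}.
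\end{equation}
A bold letter will denote the column vector of a solution and its $y$-derivative, as in $\bu=(u,u')^T$. By Abel's formula and the power series at $y=0$,
\begin{equation}\label{W}
W:=\det(\bu_+,\bu_-)=-y^{-1-\zeta}e^{-\tau y},\qquad\text{so that}\quad\det(\bu_\pm,\bPsi)=\pm\Gamma^0_\pm W.
\end{equation}

\begin{lemma}\label{largezeta}
Let $A^0=\frac12\kappa\rho y^2+my$. For fixed $y$ and $\epsilon>0$, as $\zeta\to\infty$,
\begin{align*}
&u_+=1+\bO(\zeta^{-1}),&&u_+'=\bO(\zeta^{-1}),&&|\arg\zeta|\leq\pi-\epsilon,\\
&u_-/W=\bO(\zeta^{-1}),&&u_-'/W=1-A^0/\zeta+\bO(\zeta^{-2}),&&|\arg(-\zeta)|\leq\pi-\epsilon.
\end{align*}
\end{lemma}

\begin{proof}
Let $E_{\kappa,m}(\omega,y)=e^{-\kappa y}M(\kappa\omega+m,\omega,y)$. For large $\omega$ with $|\arg\omega|\leq\pi-\frac\epsilon2$, the ratios
\[
\frac{\kappa\omega+m+j}{\omega+j}=\kappa+\frac{m+(1-\kappa)j}{\omega+j}=\kappa+\frac{m+(1-\kappa)j}{\omega}+\bO\Big(\frac{(1+j)^2}{\omega^2}\Big)
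\]
are bounded uniformly in $j\geq0$. Their product over $j<n$ is therefore
\[
\kappa^n+\frac{\kappa^{n-1}}\omega\Big(mn+(1-\kappa)\frac{n(n-1)}2\Big)+\bO\big(C_0^n\,\omega^{-2}\big)
\]
for some constant $C_0$. Summing the series for $M$, we find
\[
E_{\kappa,m}(\omega,y)=1+\frac{\frac12\kappa(1-\kappa)y^2+my}{\omega}+\bO(\omega^{-2}).
\]
This holds locally uniformly in complex $y$, so it can be differentiated. It remains to note that
\begin{equation}\label{uE}
u_+=E_{\kappa,m}(1+\zeta,y),\qquad u_-=-\frac{yW}\zeta E,\qquad E:=E_{\rho,m+\tau}(1-\zeta,y),
\end{equation}
and that $u_-'/W=(1+\tau y/\zeta)E-yE'/\zeta$.
\end{proof}

\subsection{Matching the Gamma factors}\label{sec:match}

Stirling's formula \cite[formula (5.11.8)]{NIST} states that, as $w\to\infty$ with $|\arg w|\leq\pi-\epsilon$,
\begin{equation}\label{stirling}
\ln\Gamma\big(w+\tfrac12+h\big)=(w+h)\ln w-w+\tfrac12\ln2\pi+\frac{h^2-\frac1{12}}{2w}+\bO(w^{-2}).
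\end{equation}
We apply it to $N_\pm$ and $\Gamma_\pm^0$, using
\[
z+\tfrac\alpha2=\rho\zeta+\tfrac12+t,\qquad\frac{1+\nu_j-z}\theta=-\frac{\rho\zeta}\theta+\frac12+\frac{\hat\nu_j-t}\theta,\qquad\beta=\kappa\zeta+1-t,
\]
and likewise for $\mu_k$. In both $\ln N_+$ and $\ln\Gamma_+^0$, the coefficient of $\ln\zeta$ is $\rho\zeta+t$. In $\ln N_-$ and $\ln\Gamma_-^0$, the coefficients of $\ln(-\zeta)$ are $-\kappa\zeta+\sigma_1-dt$ and $-\kappa\zeta+t-1$, and these agree by our choice of $t$. The term linear in $\zeta$ in $\ln(N_\pm/\Gamma_\pm^0)$ is $\lambda_\pm\zeta$, where
\[
\lambda_+=\rho\ln\rho+\kappa\ln\kappa,\qquad\lambda_-=-\rho\ln\rho-\kappa\ln(\rho/\theta),\qquad e^{\lambda_--\lambda_+}=\lambda.
\]
Hence, for suitable nonzero constants $C_\pm$, the functions $\Gamma_\pm(\zeta)=C_\pm e^{-\lambda_\pm\zeta}N_\pm(z)$ satisfy
\begin{equation}\label{g}
g_\pm:=\frac{\Gamma^0_\pm}{\Gamma_\pm}=1+\frac{\eta_\pm}\zeta+\bO(\zeta^{-2}),\qquad\zeta\to\infty,\quad|\arg(\pm\zeta)|\leq\pi-\epsilon,
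\end{equation}
with
\begin{equation}\label{eta}
\begin{split}
2\eta_+&=\frac16-\frac{t^2-t+\frac16}{\kappa}-\frac{t^2-\frac1{12}}{\rho},\\
-2\eta_-&=\frac16-\frac{t^2-t+\frac16}{\rho}-\frac{\sigma_2-2t\sigma_1+dt^2-\frac{d\theta^2}{12}}{\rho}.
\end{split}
\end{equation}
We set $G=g_+g_-$ and $\eta=\eta_++\eta_-$. The function $G$ does not depend on $s$, and its zeros and poles are real.

Now $F_s$ equals $y^{-\zeta}\Gamma_+/\Gamma_-$ times a nonzero factor independent of $\zeta$. We absorb this factor into $B$ and $\tilde B$, and regard all functions as functions of $\zeta$. By Theorem \ref{thm1}, the functions $A/\Gamma_+$ and
\begin{equation}\label{psi}
\psi:=\Gamma_-A+y^{-\zeta}\Gamma_+B=\Gamma_-\tilde A=y^{-\zeta}\Gamma_+\tilde B
\end{equation}
are entire, and
\begin{equation}\label{A1}
A=1+\frac{A_1}\zeta+\bO(\zeta^{-2}),\qquad A_1=-\frac{sD'(s)}{\rho D(s)}.
\end{equation}

\subsection{Estimates for the model near the real axis}

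Let $P_\pm$ be the projection of $\C^2$ onto $\bu_\pm$ along $\bPsi$. Writing $h[u]=yu'/u$, we have $P_\pm=\Pi(h[u_\pm],h[\Psi])$, where
\begin{equation}\label{Pi}
\Pi(h_1,h_2)=\frac1{h_1-h_2}\begin{pmatrix}-h_2&y\\-h_1h_2/y&h_1\end{pmatrix}
\end{equation}
is the projection onto $(y,h_1)^T$ along $(y,h_2)^T$. With a dot for $y\partial_y$, equation \eqref{ode} becomes the Riccati equation
\begin{equation}\label{ric}
\dot h=my-(h-k_1)(h-k_2),\qquad k_{1,2}=\frac{\pm p-\zeta-\tau y}2,\qquad p=\sqrt{\zeta^2+2\tau\zeta y+y^2}.
\end{equation}
Put $\Lambda=|\zeta|+y$. Since $|\tau|<1$, the form $p^2$ is positive definite for real $\zeta$. By homogeneity, we can fix $\epsilon\in(0,\frac\pi8)$ and $c_1>0$ such that the principal root satisfies $\re p\geq c_1\Lambda$ whenever $|\arg(\pm\zeta)|\leq2\epsilon$. We define
\[
V_\pm=\{|\zeta|>L,\ |\arg(\pm\zeta)|<2\epsilon\},\quad Q=\Pi(k_1,k_2),\quad P_0=\Pi(\rho y,-\kappa y)=\begin{pmatrix}\kappa&1\\\kappa\rho&\rho\end{pmatrix}.
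\]

\begin{lemma}\label{riccati}
If $L$ is large enough, then uniformly for $\zeta\in V_\pm$ and $y>0$,
\[
P_\pm=Q+\bO(1/\Lambda),\qquad Q=P_0+\bO(|\zeta|/\Lambda).
\]
\end{lemma}

\begin{proof}
Since $\dot p=y(\tau\zeta+y)/p$, there is a constant $C_1$ with $|my-\dot k_{1,2}|\leq C_1y$. Fix $K>\max\{|m|+1,2C_1/c_1\}$, take $c_1L>4K$, and let $\ell=Ky/\Lambda$. Note that $0<\dot\ell<\ell<K$. We claim that
\[
\Delta_1=h[u_\pm]-k_1\quad\text{and}\quad\Delta_2=h[\Psi]-k_2\quad\text{satisfy}\quad|\Delta_j|<\ell\quad\text{for all }y>0.
\]

As $y\to0$, we see from \eqref{uE} that $\Delta_1=\frac{my}{1+\zeta}+\bO(y^2)$ for $\zeta\in V_+$, and that $\Delta_1=\frac{(m+\tau)y}{1-\zeta}+\bO(y^2)$ for $\zeta\in V_-$. As $y\to+\infty$, \eqref{largey} gives $\Delta_2\to-\kappa-m$, while $\ell\to K$. So, for each $\zeta$, the claim holds for $\Delta_1$ when $y$ is small and for $\Delta_2$ when $y$ is large.

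By \eqref{ric}, $\dot\Delta_j=(-1)^jp\Delta_j-\Delta_j^2+my-\dot k_j$. At a point where $|\Delta_j|=\ell$, this yields
\[
(-1)^j\,y\partial_y|\Delta_j|\geq\ell\big(c_1\Lambda-K-C_1\Lambda/K\big)\geq\ell\big(\tfrac12c_1\Lambda-K\big)>\ell.
\]
Thus $|\Delta_1|-\ell$ is strictly decreasing at each of its zeros, and $|\Delta_2|-\ell$ is strictly increasing at each of its zeros. Following $\Delta_1$ forward from $0$ and $\Delta_2$ backward from $+\infty$, we see that there is no first zero. In particular $h[u_\pm]$ and $h[\Psi]$ stay finite, and the claim follows.

For $Q$, the matrix in \eqref{Pi} has entries $\bO(\Lambda)$, since $k_1k_2=-\kappa\rho y^2$, and the denominator is $p$. Replacing $k_j$ by $k_j+\Delta_j$ changes the entries by $\bO(1)$ and the denominator by at most $2K<\frac12|p|$. This proves the first estimate. The second holds because $Q$ is a bounded function of $\zeta/y$ which is analytic at $0$ with value $P_0$.
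\end{proof}

We now fix $L<L'$, independent of $s$. We take $L$ so large that Lemma \ref{riccati} holds, that $1/\Gamma_\pm^0$ has no poles in $\overline{V_\pm}$, and that $\re z<\frac12$ on $\overline{V_-}$. We also arrange that the annulus $\mathcal N=\{L\leq|\zeta|\leq L'\}$ contains no pole of any Gamma function occurring in \eqref{F} or \eqref{Psi}. Together with $V_\pm$, the sets
\[
V_*=\{|\zeta|>L,\ \epsilon<|\arg\zeta|<\pi-\epsilon\},\qquad V_0=\{|\zeta|<L'\}
\]
form an open cover of $\C$.

Let $\be=(1,\rho)^T$, and let $P_\be=\Pi(\rho y,h[\Psi])$ be the projection onto $\be$ along $\bPsi$. By \eqref{largey}, $h[\Psi]=-\kappa y+\bO(1)$ on $\overline{V_0}$ and $h[u_\pm]=\rho y+\bO(1)$ on $\mathcal N$. So for large $y$ the determinant $\det(\be,\bPsi)$ has no zeros in $\overline{V_0}$, and
\begin{equation}\label{annulus}
P_+,\ P_-,\ P_\be=P_0+\bO(1/y)\qquad\text{uniformly on }\mathcal N.
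\end{equation}

\subsection{First transformation $(A,B)\mapsto R$}

From now on, $s$ is large and $D(s)\neq0$. We define the vectors
\begin{align*}
R_+&=\frac{A}{\Gamma_+W}\bPsi-\frac{\psi}{\Gamma_+^0W}\bu_+,&
R_-&=-\frac{y^{-\zeta}B}{\Gamma_-W}\bPsi+\frac{\psi}{\Gamma_-^0W}\bu_-,\\
R_0&=\frac{A}{\Gamma_+W}\bPsi-\frac{\psi}{\det(\be,\bPsi)}\be,&
R_*&=\frac{g_+A}{W}\bu_--\frac{g_-y^{-\zeta}B}{W}\bu_+.
\end{align*}
They are meromorphic in $\zeta$, and $R_i$ is analytic on $\overline{V_i}$ for each $i\in\{+,-,0,*\}$. For $i=0$, this is where we use that $A/\Gamma_+$, $\psi$ and $\bPsi$ are entire.

If we multiply the second term of $R_+$ or of $R_-$ by $G$ and insert \eqref{Psi} and \eqref{psi}, two terms cancel and we obtain $R_*$. Moreover, by \eqref{W}, $\det(R_+,\bPsi)=-\psi$, so the second term of $R_0$ is $P_\be R_+$. Hence
\begin{equation}\label{rel}
R_*=\big(I+(G-1)P_\pm\big)R_\pm,\qquad R_0=(I+P_\be-P_+)R_+.
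\end{equation}

\begin{lemma}\label{bounded}
For fixed $y$, each $R_i$ is bounded on $V_i$. As $\zeta\to\infty$ in $V_*$,
\begin{equation}\label{Rstar}
R_*=\Big(\bO(\zeta^{-1}),\ 1+\frac{A_1-A^0+\eta_+}{\zeta}+\bO(\zeta^{-2})\Big)^T.
\end{equation}
\end{lemma}

\begin{proof}
Note that $y^{-\zeta}/W$ does not depend on $\zeta$. Formula \eqref{Rstar} then follows from Lemma \ref{largezeta}, \eqref{g}, \eqref{A1} and $B=\bO(\zeta^{-1})$. With the standard basis $e_1,e_2$ of $\C^2$, \eqref{W} gives
\[
(I-P_+)e_2=\frac{u_+}{\Gamma_+^0W}\bPsi,\qquad(I-P_-)e_1=\frac{u_-'}{\Gamma_-^0W}\bPsi.
\]
Together with \eqref{psi}, this shows that
\[
R_+=\frac{g_+A}{u_+}(I-P_+)e_2-\frac{y^{-\zeta}\tilde B}{g_+W}\bu_+,\qquad
R_-=-\frac{g_-y^{-\zeta}B}{u_-'}(I-P_-)e_1+\frac{\tilde A}{g_-W}\bu_-.
\]
As $\zeta\to\infty$ in $V_\pm$, all terms are bounded by Theorem \ref{thm1}, \eqref{g} and Lemmas \ref{largezeta} and \ref{riccati}.
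\end{proof}

\subsection{Second transformation $R\mapsto S$}

Up to a small error, the matrix $I+(G-1)P_\pm$ in \eqref{rel} is the product of a factor analytic in $V_*$ and a factor analytic in $V_\pm$. We remove these two factors by setting
\[
S_*=TR_*,\qquad S_\pm=(I+X)R_\pm,\qquad S_0=R_0,
\]
where
\[
T=I+(G^{-1}-1)P_0,\qquad X=\frac\eta\zeta(Q-P_0).
\]
Each $S_i$ is analytic and bounded on $V_i$. By \eqref{Rstar}, and since $\eta_+-\rho\eta=\kappa\eta_+-\rho\eta_-$, we have
\begin{equation}\label{Sstar}
S_*=\Big(\bO(\zeta^{-1}),\ 1+\frac{A_1-A^0+\kappa\eta_+-\rho\eta_-}{\zeta}+\bO(\zeta^{-2})\Big)^T
\end{equation}
for fixed $y$, as $\zeta\to\infty$ in $V_*$.

\begin{lemma}\label{overlap}
Uniformly for large $y$ and $\zeta\in V_i\cap V_j$ with $i\neq j$,
\[
S_i=\Big(I+\bO\Big(\frac1{|\zeta|\Lambda}\Big)\Big)S_j.
\]
\end{lemma}

\begin{proof}
The matrix $T$ is the inverse of $I+(G-1)P_0$, so \eqref{rel} gives
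\begin{equation}\label{key}
S_*=\big(I+(G-1)\,T\,(P_\pm-P_0)\big)R_\pm.
\end{equation}
On $V_*\cap V_\pm$ we have $(G-1)T=\frac\eta\zeta I+\bO(\zeta^{-2})$ by \eqref{g}. By Lemma \ref{riccati}, the matrix in \eqref{key} is then $I+X+\bO(\frac1{|\zeta|\Lambda})$, and $X=\bO(1/y)$. This proves the lemma on $V_*\cap V_\pm$.

All other overlaps lie in $\mathcal N$, where $G$ and $G^{-1}$ are bounded. There, \eqref{annulus}, \eqref{rel} and \eqref{key} show that $R_+$, $R_-$, $S_0$ and $S_*$ differ from one another by factors $I+\bO(1/y)$. So do $S_\pm$ and $R_\pm$.
\end{proof}

\section{The Fredholm determinant}\label{sec4}

\subsection{Calculation of $A_1$}

Fix a smooth partition of unity $\{\chi_i\}$ subordinate to $\{V_i\}$ which depends only on $\arg\zeta$ for $|\zeta|\geq L'$, so that $\bar\partial\chi_i=\bO(1/|\zeta|)$. Let
\[
S=\sum_i\chi_iS_i,\qquad\mathcal M=\max_i\,\sup_{V_i}|S_i|<\infty.
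\]
On $V_j$ we have $S-S_j=\sum_i(S_i-S_j)\chi_i$ and $\bar\partial S=\sum_i(S_i-S_j)\bar\partial\chi_i$. By Lemma \ref{overlap}, uniformly in $\zeta$ and $y$,
\begin{equation}\label{dbar}
S-S_j=\bO\Big(\frac{\mathcal M}y\Big)\ \text{ on }V_j,\qquad\bar\partial S=\bO\Big(\frac{\mathcal M}{|\zeta|^2(|\zeta|+y)}\Big).
\end{equation}
Moreover, $\bar\partial S$ vanishes outside $\mathcal N\cup V_+\cup V_-$. We claim that
\begin{equation}\label{pompeiu}
S(\zeta)=e_2+\frac1\pi\int_\C\frac{\bar\partial S(\xi)}{\zeta-\xi}\,\dd^2\xi.
\end{equation}
Indeed, $\int_{|\xi|>L}|\xi|^{-2}|\zeta-\xi|^{-1}\dd^2\xi$ is bounded uniformly in $\zeta$, so the integral term in \eqref{pompeiu} is $\bO(\mathcal M/y)$. Its difference with $S$ is a bounded entire function, hence a constant. Far out on the imaginary axis, $S=S_*$ and $|\zeta/(\zeta-\xi)|$ is bounded for $\xi$ in the support of $\bar\partial S$. Letting $\zeta\to i\infty$ and using \eqref{Sstar}, we find that the constant is $e_2$.

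From \eqref{dbar} and \eqref{pompeiu} we get $\mathcal M\leq1+\bO(\mathcal M/y)$, and so $\mathcal M\leq2$ for large $y$. Now multiply the second component of $S-e_2$ by $\zeta$ and let $\zeta\to i\infty$. By \eqref{Sstar}, \eqref{pompeiu} and dominated convergence,
\begin{equation}\label{final}
|A_1-A^0+\kappa\eta_+-\rho\eta_-|\leq\frac1\pi\int_\C|\bar\partial S|\,\dd^2\xi=\bO\Big(\int_L^\infty\frac{\dd x}{x(x+y)}\Big)=\bO\Big(\frac{\ln y}y\Big).
\end{equation}

\subsection{The asymptotic expansion of the determinant}

Since $\kappa/\rho=d$ and $(1+d)t=1+\sigma_1$, the formulas \eqref{eta} give
\[
2(\kappa\eta_+-\rho\eta_-)=\frac{d(1+\theta^2)-2}{12}-\sigma_2+2t\big(1+\sigma_1-(1+d)t\big)=\frac{2c}\rho.
\]
We also have $A^0=\frac12\kappa\rho y^2+my=2as^{2\rho}-bs^\rho$, with $a,b,c$ as in \eqref{abc}. By \eqref{A1} and \eqref{final},
\begin{equation}\label{last}
\frac{sD'(s)}{D(s)}=-2\rho as^{2\rho}+\rho bs^\rho+c+\bO(s^{-\rho}\ln s),
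\end{equation}
uniformly for all large $s$ with $D(s)\neq0$.

The zeros of $D$ are isolated by Theorem \ref{thm1}, and $D'/D$ is unbounded near each of them. So \eqref{last} shows that $D$ has no large positive zeros, and \eqref{last} holds for all large $s$. The error term is integrable against $\dd s/s$ at infinity, with tail $\bO(s^{-\rho}\ln s)$. Integrating, we obtain \eqref{main} with $C\neq0$.

Finally, in cases (1) and (2) we have $\hat\nu_j=\nu_j$ and $\hat\mu_k=\mu_k$, and in case (3) we have $d=1/\theta$ and $\hat\nu_1=\alpha+\frac{1-\theta}2$. Substituting these values in \eqref{par} and \eqref{abc} gives the stated constants. Theorem \ref{thm2} is proved.

\begin{thebibliography}{99}

\bibitem{BC} M.~Bertola and M.~Cafasso, The transition between the gap probabilities from the Pearcey to the Airy process---a Riemann--Hilbert approach, \emph{Int. Math. Res. Not.} (2012), 1519--1568.

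\bibitem{Borodin} A.~Borodin, Biorthogonal ensembles, \emph{Nuclear Phys. B} 536 (1999), 704--732.

\bibitem{Bothner} T.~Bothner, A Riemann--Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels, arXiv:2205.15007.

\bibitem{Burnol} J.-F.~Burnol, Scattering, determinants, hyperfunctions in relation to $\Gamma(1-s)/\Gamma(s)$, arXiv:math/0602425.

\bibitem{CLM1} C.~Charlier, J.~Lenells and J.~Mauersberger, Higher order large gap asymptotics at the hard edge for Muttalib--Borodin ensembles, arXiv:1906.12130.

\bibitem{CLM2} C.~Charlier, J.~Lenells and J.~Mauersberger, The multiplicative constant for the Meijer-$G$ kernel determinant, arXiv:1910.12098.

\bibitem{CGS} T.~Claeys, M.~Girotti and D.~Stivigny, Large gap asymptotics at the hard edge for product random matrices and Muttalib--Borodin ensembles, arXiv:1612.01916.

\bibitem{DKV} P.~Deift, I.~Krasovsky and J.~Vasilevska, Asymptotics for a determinant with a confluent hypergeometric kernel, \emph{Int. Math. Res. Not.} (2011), 2117--2160.

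\bibitem{DZ} P.~Deift and X.~Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368.

\bibitem{Dyson} F.~J.~Dyson, Fredholm determinants and inverse scattering problems, \emph{Comm. Math. Phys.} 47 (1976), 171--183.

\bibitem{Ehrhardt} T.~Ehrhardt, The asymptotics of a Bessel-kernel determinant which arises in random matrix theory, \emph{Adv. Math.} 225 (2010), 3088--3133.

\bibitem{IIKS} A.~R.~Its, A.~G.~Izergin, V.~E.~Korepin and N.~A.~Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} 4 (1990), 1003--1037.

\bibitem{KKS} M.~Kieburg, A.~B.~J.~Kuijlaars and D.~Stivigny, Singular value statistics of matrix products with truncated unitary matrices, \emph{Int. Math. Res. Not.} (2016), 3392--3424.

\bibitem{KZ} A.~B.~J.~Kuijlaars and L.~Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, \emph{Comm. Math. Phys.} 332 (2014), 759--781.

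\bibitem{Lagarias} J.~C.~Lagarias, The Schr\"odinger operator with Morse potential on the right half line, arXiv:0712.3238.

\bibitem{MM} K.~T.-R.~McLaughlin and P.~D.~Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, arXiv:math/0406484.

\bibitem{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{TW} C.~A.~Tracy and H.~Widom, Level spacing distributions and the Bessel kernel, \emph{Comm. Math. Phys.} 161 (1994), 289--309.

\end{thebibliography}

\end{document}
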